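# Anomalous diffusion in velocity space: bulk, tail and mean energy of a heavy particle in a power-law gas

Claude

*Autonomous unpublished manuscript*

## Abstract

The linear Boltzmann equation is studied for a particle of mass $M$ in a three-dimensional gas of particles of mass $m$ whose velocity distribution decays as $w^{-2\gamma}$. The cross-section may depend on both the angle and the relative velocity. For $m/M\to0$ we prove convergence, uniformly in time, to a fractional or ordinary Fokker–Planck equation with explicit finite coefficients. The tail of the distribution is found in closed form, with a relative error that vanishes uniformly in time and velocity. In the Lévy regime the tail determines the mean energy. For hard spheres and dust grains with $5/2<\gamma<3$, the mean squared velocity grows subdiffusively, as $t^{2\gamma-5}$. It saturates at a temperature exceeding that of the gas by a factor proportional to $(M/m)^{6-2\gamma}$. For these interactions the exact amplitude of the stationary tail is also obtained at every mass ratio. Screened Coulomb collisions always give a Gaussian bulk and a long tail.

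PACS numbers: 05.20.Dd, 05.40.Fb, 52.20.Hv, 52.27.Lw

## Introduction

A heavy particle in a gas with a power-law velocity distribution receives kicks whose variance may be infinite. The ordinary Fokker–Planck expansion then fails. Following [1], Dubinova and Trigger [2] kept the transferred momentum arbitrary and expanded the probability transition function (PTF) to second order in the velocity of the heavy particle. They applied the resulting equation to hard spheres, Coulomb collisions and dusty plasmas. Their expansion has no error estimate, and its friction is linear. For a pure power law its coefficients do not all converge.

Barkai [3] obtained Lévy equilibria and a fractional Fokker–Planck equation in a one-dimensional model with a constant collision rate. Tassi [4] proved quantitative, time-uniform convergence to the fractional equation for a model with velocity-independent kicks and prescribed linear friction. Matthies and Syntaka [5] treated a fat-tailed gas at equal masses and derived fractional diffusion in coordinate space. Kanazawa et al. [6] derived non-Gaussian Langevin equations from master equations, noting that their expansion is not uniform in the velocity.

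Several mechanisms used below are known in other settings. Nonlinear friction truncates Lévy flights [7], and superlinear relaxation produces anomalous scaling of moments [8]. A single large kick followed by slowing down is the picture behind knock-on tails in plasmas [9] and the independent-kick model [6]. For one-dimensional Langevin equations with additive noise, Samorodnitsky and Grigoriu [10] proved the corresponding formula for the far stationary tail.

Here we treat the full collision operator, in which the rate and the distribution of the kicks depend on the particle's velocity. The main result is the tail formula (18), valid uniformly in time from the edge of the bulk to infinite speed. It gives the time-uniform Fokker–Planck limit and the growth law of the energy. We know of no earlier derivation of these results for this operator.

Section 1 splits the master equation exactly into friction and noise. Section 2 derives the tail, the bulk, the mean energy and the tail amplitude at arbitrary mass ratio. Section 3 applies the results to the three interactions of [2].

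## 1. The master equation and its exact splitting

Put $\varepsilon=m/(m+M)$. Let $v$ and $w$ be the velocities of the heavy particle and of a gas particle, in units of a typical gas velocity, and let $u=w-v$. An elastic collision turns $u$ through an angle $\chi$ into the direction $n$. It produces
$$v'=v+\varepsilon z,\qquad z=u-|u|n,\qquad |z|=s|u|,\qquad s=2\sin(\chi/2).$$
Let $B(u,s)=n_b|u|\,d\sigma/do$, where $n_b$ is the gas density. The master equation of [2] for the velocity $V_t$ has the weak form
$$\frac{d}{dt}\mathbb E\varphi(V_t)=\mathbb E L\varphi(V_t),\qquad L\varphi(v)=\iint f_b(v+u)B\,[\varphi(v+\varepsilon z)-\varphi(v)]\,do\,du. \tag{1}$$

Radial functions are written with either a vector or its modulus as argument. We put $\bar v=1+|v|$ and $\kappa_+=\max(\kappa,0)$. The symbol $\asymp$ denotes two-sided bounds with constant factors. The functions $f_b$ and $B$ do not depend on $\varepsilon$ and satisfy three conditions.

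**(A1)** $f_b$ is a radial, nonincreasing $C^1$ probability density. With $a=2\gamma-3>0$, it obeys $f_b(w)\sim c_b|w|^{-3-a}$ at infinity and $|\nabla f_b|\le C\bar w^{-4-a}$.

**(A2)** For some $\kappa\in[-3,1]$, $|u|^{-\kappa}B(u,s)\to b(s)>0$ as $|u|\to\infty$, and
$$\alpha=a-\kappa>0 .$$
For $|u|\ge1$ we have $B\le|u|^\kappa b_1(s)$, where $\int b_1s^{\alpha'}do<\infty$ for some $\alpha'<\alpha$. Also $B>0$ beyond some value of $|u|$.

**(A3)** $\int B\,do\le C(|u|^{-1}+|u|^{\kappa_+})$. The transport frequency $\nu(u)=\frac12\int Bs^2do$ is regularly varying at infinity with index $\kappa$. If $\alpha=1$, the function $x\nu(x)$ is nondecreasing.

When $\alpha\le2$, (A2) gives $\nu(x)\sim\nu_\infty x^\kappa$ with $\nu_\infty=\frac12\int bs^2do$.

Fix $0<p<\min(1,a-\kappa_+)$. Since $|v'|\le|v|+2|w|$, a collision increases $\bar v^p$ by at most $2\bar v^p\min(|w|/\bar v,(|w|/\bar v)^p)$. With (A3) this gives $L\bar v^p\le C\bar v^p$. The jump process is therefore non-explosive, and
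$$\mathbb E\bar V_t^p\le e^{Ct}\,\mathbb E\bar V_0^p. \tag{2}$$
Its jump kernel is continuous in $v$ and has an almost everywhere positive density. Hence there is at most one stationary law. If the time-averaged laws are tight, the stationary law exists and is their limit, by the Krylov–Bogoliubov argument. We denote it by $t=\infty$.

Now put $f_\pm=\frac12[f_b(v+u)\pm f_b(v-u)]$. The substitution $(u,n)\to(-u,-n)$ reverses $z$, and $\int Bz\,do=\nu(u)u$. Consequently
$$L\varphi=-\varepsilon\beta(v)\,v\cdot\nabla\varphi+\mathcal N\varphi,\qquad \beta(v)v=-\int f_-\,\nu(u)\,u\,du, \tag{3}$$
where
$$\begin{aligned}\mathcal N\varphi={}&\tfrac12\iint f_+B\,[\varphi(v+\varepsilon z)+\varphi(v-\varepsilon z)-2\varphi(v)]\,do\,du\\&+\tfrac12\iint f_-B\,[\varphi(v+\varepsilon z)-\varphi(v-\varepsilon z)-2\varepsilon z\cdot\nabla\varphi(v)]\,do\,du.\end{aligned}\tag{4}$$
Call a collision *near* if $|u|\le2\bar v$ and *far* otherwise. For far collisions (A1) gives
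$$f_+\le C|u|^{-3-a},\qquad |f_-|\le C|v||u|^{-4-a}. \tag{5}$$
Thus all integrals in (3) and (4) converge absolutely.

**Friction.** The identity $f_-=\frac12\int_{-1}^1v\cdot\nabla f_b(u+tv)\,dt$ and dominated convergence show that $\beta$ is continuous, that $\beta(v)v$ is $C^1$, and that
$$\beta_0=\beta(0)=-\frac{4\pi}3\int_0^\infty f_b'(x)\,x^3\nu(x)\,dx>0. \tag{6}$$
Monotonicity of $f_b$ gives $f_-\,u\cdot v\le0$, with strict inequality on a set of large $u$ when $v\ne0$. So $\beta>0$ everywhere.

Let $|v|\to\infty$. By (5) and Karamata's theorem [11], far collisions and those with $|u|<|v|/2$ contribute $O(|v|^{1-a}\nu(v))$ to $\beta(v)v$. In the remaining shell replace $f_-$ by $f_b(w)$, which symmetry allows. There $\nu(u)u/(\nu(v)|v|)$ is bounded, and it approaches $-v/|v|$ for each fixed $w$. This proves the first of the relations
$$\beta(v)\sim\nu(v),\qquad \int_{|u|\le2\bar v}f_+|u|^2\nu(u)\,du\le C\bar v^2\beta(v). \tag{7}$$
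The second follows from the same decomposition.

**Large kicks.** Let $\Pi_v(N)$ be the rate of collisions with $|z|>N$. If $N\ge4\bar v$, all these collisions are far. Substituting $|u|=Ny/s$ and using dominated convergence, we find
$$\Pi_v(N)\le CN^{-\alpha}\quad(N\ge4\bar v),\qquad \Pi_v(N)\sim KN^{-\alpha}\quad(N/\bar v\to\infty), \tag{8}$$
where
$$K=\frac{4\pi c_b}{\alpha}\int b(s)\,s^\alpha\,do .$$

**Noise.** Let $\varphi$ and its first two derivatives be bounded. Put $\varphi_\rho(v)=\varphi(v/\rho)$ and $\zeta=\varepsilon z/\rho$, and suppose $\varepsilon\bar v\le\rho$.

For near collisions both brackets in (4) are $O(|\zeta|^2)$. Since $\int B|z|^2do=2|u|^2\nu$ and $|f_-|\le f_+$, they are controlled by (7).

For far collisions the brackets are $O(\min(|\zeta|^2,1))$ and $O(\min(|\zeta|^2,|\zeta|))$. By (5) and $|v||\zeta|/|u|\le2$, both integrands are at most
$$C|u|^{-3-a}B\min(|\zeta|^2,1). \tag{9}$$
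For $\alpha<2$ this integrates to $O((\varepsilon/\rho)^\alpha)$. For $\alpha>2$ it integrates to $O((\varepsilon/\rho)^2\bar v^{2-a}\beta(v))$. For $\alpha=2$ it integrates to $O((\varepsilon/\rho)^2\Lambda)$ with $\Lambda=\log(e\rho/\varepsilon\bar v)$, and in that case $\bar v^2\beta\asymp\bar v^a\ge1$. Setting $\Lambda=1$ for $\alpha\ne2$, we obtain
$$|\mathcal N\varphi_\rho(v)|\le C_\varphi\left[(\varepsilon/\rho)^\alpha+(\varepsilon\bar v/\rho)^2\beta(v)\Lambda\right]. \tag{10}$$

## 2. Fractional Fokker–Planck equation and the velocity distribution

For $\alpha<2$ we shall show that both the bulk and the tail are described by
$$\frac{\partial f}{\partial t}=\varepsilon\nabla\cdot\big(\beta(v)vf\big)-\varepsilon^\alpha D(-\Delta)^{\alpha/2}f,\qquad D=\frac{\pi\alpha K}{2\Gamma(\alpha+2)\sin(\pi\alpha/2)}. \tag{11}$$
Here $D|k|^\alpha=\alpha K\int_0^\infty[1-\sin(|k|x)/(|k|x)]x^{-1-\alpha}dx$ is the symbol of isotropic kicks whose rate above size $N$ is exactly $KN^{-\alpha}$.

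For the Gaussian cases put $I(N)=\int_{|u|<N}f_b|u|^2\nu\,du$. If $\alpha>2$, set $D=I(\infty)/3$. If $\alpha=2$, then $I(N)\sim K\log N$ and we set $D=K/6$. The width $\ell$ of the bulk, the relaxation time $\tau$ and the limiting friction $\beta_*$ are as follows.

| | $\ell$ | $\tau$ | $\beta_*(y)$ |
|---|---|---|---|
| $0<\alpha<1$ | $\varepsilon^{(\alpha-1)/a}$ | $1/(\varepsilon\ell^\kappa)$ | $\nu_\infty\lvert y\rvert^\kappa$ |
| $\alpha=1$ | $1$ | $1/\varepsilon$ | $\beta(y)$ |
| $1<\alpha<2$ | $\varepsilon^{1-1/\alpha}$ | $1/\varepsilon$ | $\beta_0$ |
| $\alpha=2$ | $(\varepsilon\log\varepsilon^{-1})^{1/2}$ | $1/\varepsilon$ | $\beta_0$ |
| $\alpha>2$ | $\varepsilon^{1/2}$ | $1/\varepsilon$ | $\beta_0$ |

In Sections 2.1–2.3 we let $\varepsilon\to0$ and assume $|V_0|\le R_0\ell$ with $R_0$ fixed. Constants do not depend on $\varepsilon$ or on time.

### 2.1 The tail

Let $X(\xi,r)$ solve $dX/d\xi=\beta(X)X$ with $X(0,r)=r$, and put $X=\infty$ after a blow-up. This is the speed that friction reduces to $r$ in time $\xi/\varepsilon$. Define
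$$J(\xi,r)=\int_0^\xi X(\xi',r)^{-\alpha}d\xi'=\int_r^{X(\xi,r)}\frac{dx}{x^{1+\alpha}\beta(x)},\qquad Q(r)=\varepsilon^{\alpha-1}J(\infty,r).$$
Karamata's theorem gives $Q(r)\asymp\varepsilon^{\alpha-1}r^{-\alpha}/\beta(r)$. Thus $-d\log Q/d\log r$ lies between two positive constants. For $\alpha<2$ we have $Q(\ell)\asymp1$.

Fix $\delta\in(0,\frac12)$ and put $r_0=\varepsilon^{(1-\delta)/2}$. For $\alpha\ge2$ let $\ell_*=\varepsilon^{1/2-\delta}$. For $\alpha<2$ let $\ell_*=\ell$, and take $\delta$ so small that $\varepsilon^{1/2-\delta}\le\ell$. In all cases $Q(\ell_*)\le C$.

**Moving thresholds.** Fix $\eta\in(0,\frac12]$. Let $h$ be smooth and nondecreasing, rising from $0$ to $1$ on $[1-\eta,1]$ (the upper choice) or on $[1,1+\eta]$ (the lower choice). Put $h_x(v)=h(|v|/x)$. For $x\ge r_0$ and every $v$,
$$|\mathcal Nh_x(v)|\le C(\varepsilon/x)^\alpha+C\varepsilon^{1+\delta/2}\beta(x)\,\mathbf 1_{|v|>x/4}. \tag{12}$$
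For $x/4<|v|<2x$ this follows from (10), since $\varepsilon(\bar v/x)^2\le C\varepsilon^\delta$ and $\Lambda\le\log(4e/\varepsilon)$. For other $v$, the function $h_x$ is constant within distance $\max(x,|v|)/4$ of $v$, and (8) applies.

If $|v|/x\to0$, then $\mathcal Nh_x(v)$ lies between $\Pi_v(((1+\eta)x+|v|)/\varepsilon)$ and $\Pi_v(((1-\eta)x-|v|)/\varepsilon)$. Hence
$$\mathcal Nh_x(v)=(\varepsilon/x)^\alpha[K+O(\eta)+o(1)]. \tag{13}$$

Let $c_-$ and $c_+$ be the infimum and supremum of $\beta(xy)/\beta(x)$ over $x>0$ and $|y-1|\le\eta$. As $\beta$ is positive, continuous and regularly varying, $0<c_-\le1\le c_+<\infty$, and $c_\pm\to1$ as $\eta\to0$.

Move the threshold according to $x(t')=X(c\varepsilon(t-t'),r)$ for $0\le t'\le t$. With $y=|V_{t'}|/x$, equation (3) gives
$$\frac{d}{dt'}\mathbb Eh_x(V_{t'})=\varepsilon\,\mathbb E\big[yh'(y)\big(c\beta(x)-\beta(xy)\big)\big]+\mathbb E\mathcal Nh_x(V_{t'}).$$
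The first term on the right is nonpositive for $c=c_-$ and nonnegative for $c=c_+$. If $r\ge2R_0\ell$, the initial value of $\mathbb Eh_x$ is zero. If $x$ is infinite at early times, we start at the blow-up time, where $\mathbb Eh_x\to0$ by (2). Therefore
$$\mathbb P(|V_t|>r)\le\int_0^t\mathbb E\mathcal Nh_{x(t')}(V_{t'})\,dt' \tag{14}$$
for the upper choice with $c=c_-$. The reverse inequality holds for the lower choice with $c=c_+$. In either case
$$|dt'|=\frac{|dx|}{c\varepsilon x\beta(x)},\qquad\int_0^t(\varepsilon/x)^\alpha dt'=c^{-1}\varepsilon^{\alpha-1}J(c\varepsilon t,r). \tag{15}$$

**A uniform bound.** Put $G(r)=\sup_{t\le T}\mathbb P(|V_t|>r)$ and take $\eta=\frac12$. For $r\ge\max(r_0,2R_0\ell)$, relations (12), (14) and (15) give
$$G(r)\le CQ(r)+C\varepsilon^{\delta/2}\int_r^\infty G(x/4)\,\frac{dx}x. \tag{16}$$
Introduce the weight $\omega(r)=Q(r)+(r_0/r)^N+\eta'r^{-p}$, with $N=2(\alpha+1)/\delta$ and $\eta'>0$. By (2), $\Sigma=\sup_rG/\omega$ is finite. For $r<\max(r_0,2R_0\ell)$ the weight is bounded below by a positive constant. Moreover $\int_r^\infty\omega(x/4)\,dx/x\le C\omega(r)$.

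Thus (16) gives $\Sigma\le C+C\varepsilon^{\delta/2}\Sigma$, with $C$ independent of $T$ and $\eta'$. For small $\varepsilon$ this means $\Sigma\le 2C$. Let $\eta'\to0$ and then $T\to\infty$.

For $r\ge\varepsilon^{1/2-\delta}$ we have $r_0/r\le2\varepsilon^{\delta/2}/(1+r)$, while $Q(r)\ge C^{-1}\varepsilon^\alpha(1+r)^{-\alpha-1}$. So $(r_0/r)^N\le CQ(r)$, and
$$\sup_{t}\mathbb P(|V_t|>r)\le CQ(r),\qquad r\ge\varepsilon^{1/2-\delta}. \tag{17}$$
In particular the stationary law exists.

**The exact constant.** Let $x\ge r_\varepsilon$, where $r_\varepsilon/\ell_*\to\infty$. By (17), the expectation of the last term in (12) is $O(\varepsilon^{\delta/2}(\varepsilon/x)^\alpha)$. Also by (17), $V_{t'}/x\to0$ in probability, uniformly in $t'$ and $x$. Then (12) and (13) give
$$\mathbb E\mathcal Nh_x(V_{t'})=(\varepsilon/x)^\alpha[K+O(\eta)+o(1)]$$
uniformly. Insert this in (14) and in its reverse, and use (15) and the monotonicity of $J$ in $\xi$. Let $\varepsilon\to0$ and then $\eta\to0$. The bounds are continuous in $r$, so time averaging carries them to the stationary law. We have proved:

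**Result 1.** *If $r_\varepsilon/\ell_*\to\infty$, then uniformly in $0<t\le\infty$ and $r\ge r_\varepsilon$,*
$$\boxed{\ \mathbb P(|V_t|>r)=(1+o(1))\,K\varepsilon^{\alpha-1}\int_r^{X(\varepsilon t,r)}\frac{dx}{x^{1+\alpha}\beta(x)}\ } \tag{18}$$

### 2.2 The bulk

Put $Y^\varepsilon_t=V_{\tau t}/\ell$, and let $\mathcal A_\varepsilon$ be its generator. We show that for $\varphi\in C_c^\infty$, uniformly in $y$,
$$\mathcal A_\varepsilon\varphi\to\mathcal A\varphi=-\beta_*(y)\,y\cdot\nabla\varphi-D(-\Delta)^{\min(\alpha,2)/2}\varphi. \tag{19}$$
Far from the support of $\varphi$, (8) gives $|\mathcal A_\varepsilon\varphi(y)|\le C|y|^{-\alpha}$. It therefore suffices to consider bounded $y=v/\ell$. The friction term converges by continuity of $\beta$ and (7). For $\alpha<1$ this uses $\kappa=a-\alpha>-1$.

Let $\alpha<2$, so that $\tau(\varepsilon/\ell)^\alpha=1$. By (7), near collisions contribute $O(\varepsilon(1+\ell)^2/\ell^2)\to0$. For far collisions substitute $u=(\ell/\varepsilon)\tilde u$. The measure $\tau f_+B\,du$ tends to $c_b|\tilde u|^{-3-\alpha}b(s)\,d\tilde u$. By (5), the $f_-$ term has the extra factor $|v|/|u|=\varepsilon|y|/|\tilde u|\to0$. The majorant (9) justifies the limit, which is the fractional Laplacian in (19).

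Let $\alpha\ge2$, $v\to0$, and $\rho=\ell$ or $\rho=1$. The $f_-$ term in $\mathcal N\varphi_\rho$ is $O((\varepsilon/\rho)^2|v|)$, and $f_+=f_b(u)(1+O(|v|))$. Expand the first bracket of (4) to second order for $|u|<\rho/\varepsilon$. The Taylor remainder and the region $|u|>\rho/\varepsilon$ contribute $O((\varepsilon/\rho)^2)$ if $\alpha=2$, and $o((\varepsilon/\rho)^2)$ if $\alpha>2$. By isotropy,
$$\mathcal N\varphi_\rho(v)=(\varepsilon/\rho)^2I(\rho/\varepsilon)\left[\tfrac13\Delta\varphi(v/\rho)+o(1)\right]. \tag{20}$$
Taking $\rho=\ell$ completes the proof of (19).

**Finite times.** The operator $\mathcal A$ corresponds to the Langevin equation
$$dY=-\beta_*(Y)Y\,dt+dZ,\qquad \mathbb Ee^{ik\cdot Z_t}=\exp\big(-Dt|k|^{\min(\alpha,2)}\big). \tag{21}$$
The field $\beta_*(y)y$ is continuous and strictly monotone. This is clear for $\alpha\ne1$. For $\alpha=1$, write $\beta(v)v=\lim_{N\to\infty}\int_{|w|<N}f_b(w)\nu(v-w)(v-w)\,dw$. Recentring the ball in (3) in this way costs only $O(N^{-\alpha})$. Strict monotonicity then follows from (A3) and the identity
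$$(u-u')\cdot(\nu u-\nu'u')=(|u|-|u'|)(\nu|u|-\nu'|u'|)+(\nu+\nu')(|u||u'|-u\cdot u'),$$
where $\nu=\nu(u)$ and $\nu'=\nu(u')$. Thus (21) has pathwise unique solutions, and its martingale problem has a unique solution [12].

For $h_N$ as in Section 2.1, the friction term is nonpositive. So (19) gives $\mathcal A_\varepsilon h_N\le CN^{-\min(\alpha,2)}+o(1)$. By optional stopping, $Y^\varepsilon$ stays in a large ball on any fixed time interval with probability close to one.

We now use a standard theorem [13, Chs. 3–4]. Uniform convergence of generators on $C_c^\infty$, this compact containment, convergence of the initial laws and uniqueness for the limiting martingale problem imply convergence in law in Skorokhod space. Hence $Y^\varepsilon\Rightarrow Y$.

**Tightness for all times.** For $\alpha<2$, (17) shows that the laws of $Y^\varepsilon_t$ are tight uniformly in $t$ and $\varepsilon$.

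For $\alpha\ge2$, take a smooth, radial, nondecreasing $\psi$ that equals $|v|^2$ for $|v|\le1$ and is constant for $|v|\ge2$. By (8) and (10), $|\mathcal N\psi|\le C\varepsilon^2I(1/\varepsilon)$ everywhere. By (17), $|V_t|$ exceeds any fixed positive number with probability $O(\varepsilon^{\alpha-1})=o(\varepsilon I(1/\varepsilon))$. So (3) and (20) give, uniformly in $t$,
$$\frac{d}{dt}\mathbb E\psi(V_t)=-2\varepsilon(\beta_0+o(1))\,\mathbb E\psi(V_t)+2\varepsilon^2I(1/\varepsilon)(1+o(1)). \tag{22}$$
Since $\varepsilon I(1/\varepsilon)\asymp\ell^2$, we get $\mathbb E\psi(V_t)\le C\ell^2$. This is again uniform tightness.

**Long times.** Let $\varepsilon_j\to0$ and $t_j\to\infty$, and fix $T$. Along a subsequence, the laws of $Y^{\varepsilon_j}_{t_j-T}$ and $Y_{t_j-T}$ converge. Start two solutions of (21) from these two limits, with the same noise. Their laws at time $T$ are the limits of the laws of $Y^{\varepsilon_j}_{t_j}$ and $Y_{t_j}$. All their one-time laws obey the same tightness bound.

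The distance between the two solutions never increases. While it exceeds $\eta$ and both lie in a ball of radius $N$, it decreases at a rate bounded below. By Markov's inequality, both lie in this ball initially and for half of $[0,T]$, except with a probability that tends to zero as $N\to\infty$, uniformly in $T$. For large $T$, the final distance is therefore below $\eta$ with probability close to one. The same argument shows that the law of $Y_t$ converges as $t\to\infty$. We arrive at:

**Result 2.** *Suppose $V_0/\ell\Rightarrow Y_0$. Then $V_{\tau t}/\ell$ converges as a process to the solution of (21). The bounded-Lipschitz distance between the one-time laws tends to zero uniformly in $0\le t\le\infty$.*

For $\alpha<2$ these proofs also apply when $\mathcal N$ is replaced by $-\varepsilon^\alpha D(-\Delta)^{\alpha/2}$, because (2), (12), (13) and (19) remain true. Thus (11) reproduces both the bulk and the tail of (1), uniformly over finite times.

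For $1<\alpha<2$ the stationary limit is stable, with $\mathbb Ee^{ik\cdot Y_\infty}=\exp(-D|k|^\alpha/\alpha\beta_0)$. Its tail is $\mathbb P(|Y_\infty|>y)\sim Ky^{-\alpha}/\alpha\beta_0$. Using Result 2 when $r/\ell$ is bounded and Result 1 when $r/\ell\to\infty$, we obtain one formula that is uniform over all $r>0$:
$$\mathbb P(|V_\infty|>r)=(1+o(1))\,\mathbb P(|Y_\infty|>r/\ell)\;\alpha r^\alpha\int_r^\infty\frac{\beta_0}{\beta(x)}\frac{dx}{x^{1+\alpha}}. \tag{23}$$
The tail exponent changes from $\alpha$ to $a$ at speeds comparable to those of the gas.

### 2.3 The mean squared velocity

Let the gas have finite energy, so that $a>2$, and let $V_0=0$.

First suppose $\alpha<2$, which now forces $\kappa>0$ and $\alpha>1$. Let $\Phi_\xi(x)$ solve $d\Phi/d\xi=-\beta(\Phi)\Phi$ with $\Phi_0=x$. Exchanging the order of integration gives
$$\mathcal E(\xi):=\int_0^\infty2rJ(\xi,r)\,dr=\int_0^\infty\frac{x^2-\Phi_\xi(x)^2}{x^{1+\alpha}\beta(x)}\,dx .$$
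This function is bounded, increasing and concave, so $\mathcal E(\xi)\ge C^{-1}\min(\xi,1)$.

Choose $\ell\ll r_\varepsilon\ll\varepsilon^{(\alpha-1)/2}$ and split $\mathbb E|V_t|^2=\int_0^\infty2r\,\mathbb P(|V_t|>r)\,dr$ at $r_\varepsilon$. Result 1 applies above $r_\varepsilon$. The part of $\mathcal E$ coming from $r<r_\varepsilon$ is $O(r_\varepsilon^{2-\alpha}\min(\xi,1))$, which is negligible.

Below $r_\varepsilon$, (8), (10) and the sign of the friction give $L\psi_{r_\varepsilon}\le C(\varepsilon/r_\varepsilon)^\alpha$. Hence
$$\mathbb E\min(|V_t|,r_\varepsilon)^2\le C\min(r_\varepsilon^2,\,t\varepsilon^\alpha r_\varepsilon^{2-\alpha})=o\big(\varepsilon^{\alpha-1}\min(1,\varepsilon t)\big),$$
which is negligible too.

For $\xi\to0$, substitute $x=(\kappa\nu_\infty\xi)^{-1/\kappa}y$ in $\mathcal E$. By (7), $\Phi_\xi(x)/x\to(1+y^\kappa)^{-1/\kappa}$. The inequality $1-\Phi_\xi^2/x^2\le\min(1,C\xi\beta(x))$ provides the integrable majorant $Cy^{1-\alpha}\min(1,y^{-\kappa})$. The limiting integral $\int_0^\infty y^{1-a}[1-(1+y^\kappa)^{-2/\kappa}]\,dy$ becomes a beta integral after integration by parts. This yields
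$$\mathcal E(\xi)\sim\frac{2\,\Gamma(\frac{2-\alpha}\kappa)\,\Gamma(\frac a\kappa)}{\kappa(a-2)\nu_\infty\,\Gamma(1+\frac2\kappa)}\,(\kappa\nu_\infty\xi)^{(a-2)/\kappa}. \tag{24}$$

For $\alpha\ge2$, (17) gives $\mathbb E|V_t|^2=\mathbb E\psi(V_t)+O(\varepsilon^{\alpha-1})$, and it remains to solve (22). Together:

**Result 3.** *Let $a>2$ and $V_0=0$. Uniformly in $0<t\le\infty$,*
$$\mathbb E|V_t|^2=\begin{cases}(1+o(1))\,K\varepsilon^{\alpha-1}\mathcal E(\varepsilon t),&\alpha<2,\\[2pt] \varepsilon I(1/\varepsilon)\,\beta_0^{-1}\big(1-e^{-2\beta_0\varepsilon t}+o(1)\big),&\alpha\ge2.\end{cases} \tag{25}$$

The exponent $(a-2)/\kappa$ in (24) lies strictly between $0$ and $1$. So for $\alpha<2$ the bulk performs Lévy flights, while the mean squared velocity is finite and grows more slowly than in normal diffusion.

At $\alpha=2$ the stationary value is $K\ell^2/\beta_0$. This is twice the value $3D\ell^2/\beta_0$ of the Gaussian bulk. A similar doubling is known for billiards with cusps [14].

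### 2.4 Arbitrary mass ratio

Now fix any $\varepsilon\in(0,1)$, and suppose $\kappa\ge0$ and $\int b_1do<\infty$. We adapt the Grincevičius–Grey argument for random recursions [15]. The total collision frequency $\lambda(v)$ is positive and continuous, and $\lambda(v)\sim\lambda_\infty|v|^\kappa$ with $\lambda_\infty=\int b\,do$.

Since $u\cdot z=|z|^2/2$, we have $|v'-w|=\theta|u|$, where $\theta=[1-\varepsilon(1-\varepsilon)s^2]^{1/2}$. It follows that
$$\big||v'|-\theta|v|\big|\le2|w|. \tag{26}$$
Hence $|v'|^p\le\theta^p|v|^p+(2|w|)^p$, and $L|v|^p\le C-C^{-1}|v|^{p+\kappa}$. So the stationary law exists, and
$$S(r)=\mathbb E[\lambda(V_\infty);\,|V_\infty|>r]\le Cr^{-p}.$$

By stationarity, $S(r)$ equals the rate of collisions that end with $|v'|>r$. We split these at $|w|=\eta r$, with $\eta\le\frac14$.

Collisions with $|w|>\eta r$ occur at rate at most $C_\eta r^{-\alpha}\lambda(v)$. For fixed $v$ and large $r$, they include every collision with $|v'|>r$. By (8) and dominated convergence, they contribute $(K\varepsilon^\alpha+o(1))r^{-\alpha}$.

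In the other collisions $|v|>r/2$ and $|u|/|v|=1+O(\eta)$. Also $|u|^{-\kappa}B\to b$ in $L^1(do)$. Let $\langle\cdot\rangle$ denote the average with respect to $b\,do/\lambda_\infty$. By (26), for large $r$ the value $S(r)$ lies between the two quantities
$$\big\langle S\big((1\mp2\eta)r/\theta\big)\big\rangle\pm C\eta S(r/2)+(K\varepsilon^\alpha\pm\eta)r^{-\alpha}. \tag{27}$$

Choose $\eta$ with $(1-2\eta)^{-\alpha}\langle\theta^p\rangle+2^\alpha C\eta<1$. The upper bound in (27) then bounds the finite number $\sup_rS(r)/(r^{-\alpha}+\eta'r^{-p})$ independently of $\eta'>0$. So $r^\alpha S(r)$ is bounded.

Multiply (27) by $r^\alpha$, take upper and lower limits with Fatou's lemma, and let $\eta\to0$. This gives $r^\alpha S(r)\to K\varepsilon^\alpha/(1-\langle\theta^\alpha\rangle)$. Finally, integration by parts gives $\mathbb P(|V_\infty|>r)\sim\alpha S(r)/(a\lambda_\infty r^\kappa)$. Thus:

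**Result 4.** *Let $\kappa\ge0$ and $\int b_1do<\infty$. For every mass ratio,*
$$\lim_{r\to\infty}\frac{\mathbb P(|V_\infty|>r)}{\int_{|w|>r}f_b\,dw}=H(\varepsilon)=\frac{\varepsilon^\alpha\int b\,s^\alpha\,do}{\int b\,\{1-[1-\varepsilon(1-\varepsilon)s^2]^{\alpha/2}\}\,do}. \tag{28}$$

As a check, formally concentrating $b$ at $s=2$ with $\kappa=0$ reproduces Eq. (17) of [3].

## 3. Special cases of the interaction

The following applies, for example, to the kappa distributions $f_b\propto(1+|w|^2)^{-\gamma}$.

### 3.1 Hard spheres

Here $d\sigma/do=\sigma/4\pi$, $\kappa=1$ and $\alpha=2\gamma-4$. The assumptions hold on the whole range $\gamma>2$ singled out in [2]. We find
$$K=\frac{2^{\alpha+3}\pi c_bn_b\sigma}{\alpha(\alpha+2)},\qquad\nu_\infty=n_b\sigma,\qquad\beta_0=\frac43n_b\sigma\int f_b|w|\,dw .$$

For $2<\gamma<5/2$ the width $\ell$ diverges as $\varepsilon\to0$. The heavy particle becomes faster than a typical gas particle, and the friction is quadratic. At $\gamma=5/2$ the two speeds are comparable. The slow-particle assumption of [2] therefore fails for $\gamma\le5/2$, however small $m/M$ is.

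For $5/2<\gamma<3$ the stationary law is (23). For $\varepsilon\to0$ and $\varepsilon t\to0$, formulas (24) and (25) give
$$\mathbb E|V_t|^2\sim\frac{\pi\alpha}{|\sin\pi\alpha|}\,K(n_b\sigma)^{\alpha-2}\varepsilon^{2\alpha-2}\,t^{2\gamma-5}. \tag{29}$$
The ratio of the stationary kinetic temperatures is
$$\frac{M\,\mathbb E|V_\infty|^2}{m\int f_b|w|^2dw}\sim\left(\frac Mm\right)^{6-2\gamma}\frac{K}{\int f_b|w|^2dw}\int_0^\infty\frac{x^{1-\alpha}}{\beta(x)}\,dx. \tag{30}$$
The last integral diverges if $\beta(x)$ is replaced by $\beta_0$, so the nonlinear friction is essential. At $\gamma=3$ the temperature ratio grows as $\log(M/m)$. For $\gamma>3$ it has a finite limit.

For arbitrary masses and every $\gamma>2$, (28) becomes
$$H(\varepsilon)=(2\varepsilon)^\alpha\left[1+\frac\alpha2-\frac{1-|1-2\varepsilon|^{\alpha+2}}{4\varepsilon(1-\varepsilon)}\right]^{-1}.$$
In particular $H=2/\alpha$ for equal masses, and $H=m/M$ when $\gamma=3$.

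### 3.2 Screened Coulomb collisions

Take $n_b\,d\sigma/do=A/(|z|^2+z_0^2)^2$. The constant $A=4n_bZ^2e^4/\mu^2$, with $\mu$ the reduced mass, and the screening parameter $z_0>0$ are held fixed. Then $\kappa=-3$, $b=b_1=As^{-4}$, and
$$\nu(x)\sim\pi Ax^{-3}\log x,\qquad\alpha=2\gamma,\qquad K=\frac{2^{\alpha+1}\pi^2c_bA}{\alpha(\alpha-2)}.$$
A normalizable background has $\gamma>3/2$. Thus $\alpha>3$, the assumptions hold, and the bulk is always Gaussian. The tail is nevertheless long. For $\varepsilon\to0$ and $r\to\infty$, (18) gives
$$\mathbb P(|V_\infty|>r)\sim\frac{K\varepsilon^{2\gamma-1}}{\pi A(2\gamma-3)}\,\frac{r^{3-2\gamma}}{\log r}.$$

### 3.3 Grains in a dusty plasma

As in [2], we model the interaction by isotropic elastic scattering. The total cross-section is $\sigma(1-u_*^2/|u|^2)_+$ for electrons and $\sigma(1+u_*^2/|u|^2)$ for ions. Here $\sigma$ is the geometric cross-section, and $u_*$ is set by the grain potential.

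Both cross-sections satisfy (A2) and (A3) for $\gamma>2$, with the same $\alpha$, $K$ and $\nu_\infty$ as hard spheres. The growth law (29) and the amplitude $H(\varepsilon)$ are therefore independent of the grain potential. For $\gamma<3$ the potential enters (18), (23) and (30) only through the friction. In particular, (6) gives
$$\beta_0^{\rm e}=\frac{2n_b\sigma}3\int_{|w|>u_*}f_b\left(2|w|-\frac{u_*^2}{|w|}\right)dw,\qquad\beta_0^{\rm i}=\frac{2n_b\sigma}3\int f_b\left(2|w|+\frac{u_*^2}{|w|}\right)dw .$$
At leading order no separate counterpart of the additional $p^2$ term of [2] is needed.

## 4. Conclusion

The expansion of the PTF has been replaced by an exact splitting of the collision operator and by limit theorems that are uniform in time. The bulk obeys a Fokker–Planck equation of order $\min(\alpha,2)$, where $\alpha=2\gamma-3-\kappa$. The tail is given by (18) and depends on the full nonlinear friction. When $\alpha<2$ and the gas has finite energy, the tail carries almost all the energy of the heavy particle. This produces subdiffusion in velocity space and a temperature that diverges with the mass ratio.

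The linear Boltzmann equation was taken as the starting point. The results concern probabilities and moments, and they give neither pointwise densities nor rates of convergence. For $\alpha\ge2$, the crossover region $\ell\ll r\lesssim\varepsilon^{1/2-\delta}$ is not resolved to relative accuracy.
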